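# Higher rank primitive root densities from the trace

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moree and Stevenhagen expressed the densities in Artin-type primitive root problems of arbitrary rank as an Euler product times a finite character sum. We give a short proof of their theorem that does not use Kummer theory. It rests on the remark that an automorphism of a multiplicative group of algebraic numbers respects addition as soon as it preserves the trace. The formulas of Cangelmi–Pappalardi and of Matthews then follow from a single computation.

## 1. Introduction

Artin conjectured in 1927 that the primes having a given integer $a\ne0,\pm1$ as a primitive root have a density, obtained by imposing one condition in the splitting field of $X^p-a$ for every prime $p$. These conditions need not be independent, so the product of their probabilities may need a correction factor. Hooley [HO] proved the corrected conjecture under the generalized Riemann hypothesis (GRH).

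Lenstra, Moree and Stevenhagen [LMS] interpreted the correction factor as a character sum, and Moree and Stevenhagen [MS] did the same for a finitely generated group $\Gamma\subset\mathbf Q^*$ of any rank $r$. Put
$$\Gamma_\infty=\{x\in\mathbf C^*: x^n\in\Gamma\text{ for some }n\ge1\}.$$
The Galois group $G=\operatorname{Gal}(\mathbf Q(\Gamma_\infty)/\mathbf Q)$ lies in the group $A$ of those group automorphisms of $\Gamma_\infty$ that fix its rational elements, and $A$ is a product of local groups $A_p$. The main result of [MS], their Theorems 2.5 and 3.2, says that $G$ is the common kernel of an explicit group $X$ of $2^r$ quadratic characters of $A$, and that a set $S=\prod_pS_p\subset A$ satisfies
$$\frac{\nu(G\cap S)}{\nu(G)}=\Bigl(\sum_{\chi\in X}\prod_pE_{\chi,p}\Bigr)\cdot\frac{\nu(S)}{\nu(A)}.\tag{1.1}$$
Here $\nu$ is the Haar measure, and $E_{\chi,p}$ is the mean over $S_p$ of the $p$-component of $\chi$.

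The work lies in determining $G$. In [MS], one writes $A$ as a semidirect product involving the Tate module of the multiplicative group, and compares the exact sequences for $G$ and $A$. Their kernels are related by infinite Kummer theory over the maximal cyclotomic field. The radicals lying in that field are found as in [LMS], from Schinzel's theorem on abelian binomials [SC]. Over $\mathbf Q$, a classical remark on complex conjugation can replace Schinzel's theorem, but this leaves the Kummer theory in place.

For arbitrary base fields, there is a theory of entanglement due to Lenstra [LE] and Palenstijn [PA]. The recent descriptions of the additive relations between radicals in [CPPP] and [PE] build on theorems of Kneser and Schinzel. These results are far more general than what 1.1 requires.

We show directly that an element of $A$ on which the characters are trivial respects addition. It suffices that it preserves the trace, and the trace of a radical is zero unless that radical is a root of unity times a square root. Each of these two facts takes a few lines. We need no Kummer duality, no theorem on the degree or independence of radicals, and no description of $A$ as a group extension. The only arithmetic we quote consists of the two facts about cyclotomic fields that already enter the definition of the characters.

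The use of the trace comes from a well-known proof of Besicovitch's theorem [BE] on the linear independence of real radicals; see for instance [BO]. Complex radicals do satisfy linear relations, and we use the trace to show that these relations are preserved, without listing them. The passage from $G$ to 1.1 by orthogonality is that of [LMS] and [MS].

Section 2 determines $G$, and Section 3 completes the proof of the main theorem. Section 4 derives the two principal applications in [MS] together. As in [MS], the theorems concern Haar measures and are unconditional. GRH is needed only to read them as densities of primes.

## 2. Traces of radicals

For an algebraic number $x\in\mathbf C$, let $t(x)\in\mathbf Q$ be the mean of its conjugates. It equals $\operatorname{Tr}_{K/\mathbf Q}(x)/[K:\mathbf Q]$ for every number field $K$ containing $x$. Thus $t$ is $\mathbf Q$-linear, takes equal values on conjugates, and satisfies $t(1)=1$.

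Our first lemma is an instance of the principle, familiar from representation theory, that a non-degenerate trace detects linear relations.

**2.1. Lemma.** *Let $R$ be a multiplicative group of algebraic numbers, and $\alpha$ an automorphism of $R$ with $t(\alpha(x))=t(x)$ for all $x\in R$. Then $\alpha$ extends to an automorphism of the field $\mathbf Q(R)$.*

**Proof.** As $R$ consists of algebraic numbers, its $\mathbf Q$-linear span is the field $\mathbf Q(R)$. Suppose $\sum_iq_ix_i=0$ with $q_i\in\mathbf Q$ and $x_i\in R$, and put $z=\sum_iq_i\alpha(x_i)$. For every $y\in R$ we have
$$t(z\,\alpha(y))=\sum_iq_i\,t(\alpha(x_iy))=\sum_iq_i\,t(x_iy)=t(0)=0.$$
By linearity, $t(zu)=0$ for all $u\in\mathbf Q(R)$. This forces $z=0$, since otherwise we could take $u=1/z$. So $\alpha$ has a well-defined linear extension to $\mathbf Q(R)$. The extension is multiplicative and surjective, hence a field automorphism. $\square$

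Fix a finitely generated group $\Gamma\subset\mathbf Q^*$ of rank $r\ge0$, and let $\Gamma_\infty$ and $G\subset A$ be as in the Introduction. The group $\mu_\infty$ of all roots of unity lies in $\Gamma_\infty$. We use two classical facts [WA, Chapters 2–4].

(a) Restriction identifies $\operatorname{Gal}(\mathbf Q(\mu_\infty)/\mathbf Q)$ with the abelian group $\operatorname{Aut}(\mu_\infty)=\prod_p\mathbf Z_p^*$.

(b) For $a\in\mathbf Q^*$ we have $\sqrt a\in\mathbf Q(\mu_\infty)$. The character $\sigma\mapsto\sigma(\sqrt a)/\sqrt a$ is non-trivial on $\mathbf Z_p^*$ exactly when $p$ divides the discriminant $d(a)$ of $\mathbf Q(\sqrt a)$. For odd $p\mid d(a)$, it is the Legendre symbol there.

**2.2. Lemma.** *If $x\in\Gamma_\infty$ has $t(x)\ne0$, then $|x|^2$ is rational.*

**Proof.** A power of $x$ is rational, so every conjugate of $x$ is a root of unity times $x$. Hence $t(x)=ux$ for some non-zero $u\in\mathbf Q(\mu_\infty)$, and $x=t(x)/u$ lies in $\mathbf Q(\mu_\infty)$. Every automorphism $\sigma$ of this abelian field commutes with complex conjugation, so $\sigma(x\bar x)=|\sigma(x)|^2=x\bar x$. $\square$

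We now recall the characters of [MS]. Put $\Gamma_0=\Gamma_\infty\cap\mathbf Q^*$ and $\Gamma_0^+=\Gamma_\infty\cap\mathbf Q_{>0}$. The group $\Gamma_0^+$ lies in the free abelian group on the finitely many primes occurring in $\Gamma$, and it contains $\Gamma^2$ with torsion quotient. It is therefore free of rank $r$, and
$$B=\Gamma_0^+/(\Gamma_0^+)^2$$
has order $2^r$. An element of $\Gamma_0^+$ is trivial in $B$ if and only if it is a rational square.

For $\alpha\in A$, let $\sigma_\alpha$ be the automorphism of $\mathbf Q(\mu_\infty)$ that agrees with $\alpha$ on $\mu_\infty$. For $a\in\Gamma_0$, both $\alpha$ and $\sigma_\alpha$ act on $\sqrt a$, and we obtain signs
$$\psi_a(\alpha)=\frac{\alpha(\sqrt a)}{\sqrt a},\qquad\kappa_a(\alpha)=\frac{\sigma_\alpha(\sqrt a)}{\sqrt a},\qquad\chi_a(\alpha)=\psi_a(\alpha)\kappa_a(\alpha).\tag{2.3}$$
They are multiplicative in $\alpha$ and in $a$, and equal to $1$ when $a$ is a rational square.

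**2.4. Theorem** ([MS, Theorem 2.5]). *The group $G$ is a normal subgroup of $A$ of index $2^r$, and $(\alpha,b)\mapsto\chi_b(\alpha)$ induces a perfect pairing $A/G\times B\to\{\pm1\}$.*

**Proof.** For $\alpha\in G$, the map $\sigma_\alpha$ is a restriction of the field automorphism $\alpha$, so all $\chi_b(\alpha)$ equal $1$.

Conversely, suppose $\alpha\in A$ has $\chi_b(\alpha)=1$ for all $b\in\Gamma_0^+$. As $x/|x|$ is a root of unity for every $x\in\Gamma_\infty$, we can put
$$V=\{x\in\Gamma_\infty:|x|^2\in\mathbf Q\}=\{\zeta\sqrt b:\zeta\in\mu_\infty,\ b\in\Gamma_0^+\}.$$
The map $\alpha$ permutes $V$ and agrees there with the field automorphism $\sigma_\alpha$, so it preserves $t$ on $V$. It also permutes $\Gamma_\infty\setminus V$, where $t$ vanishes by Lemma 2.2. Lemma 2.1 now gives $\alpha\in G$. Thus $G=\bigcap_{b\in B}\ker\chi_b$.

It remains to see that $\chi_b\ne1$ for $b\ne1$ in $B$. For a prime $\ell$, extend the $\ell$-adic valuation to a homomorphism $v_\ell:\Gamma_\infty\to\mathbf Q$ by setting $v_\ell(x)=v_\ell(x^n)/n$ when $x^n\in\Gamma$. It is zero on $\mu_\infty$ and integral on $\Gamma_0$. Hence $\tau_\ell:x\mapsto e^{2\pi iv_\ell(x)}x$ is an element of $A$ that fixes $\mu_\infty$, and
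$$\chi_a(\tau_\ell)=\psi_a(\tau_\ell)=(-1)^{v_\ell(a)}\qquad(a\in\Gamma_0).\tag{2.5}$$
A positive non-square has odd valuation at some $\ell$. So the pairing has trivial kernel on both sides, and $\#(A/G)=\#B=2^r$. $\square$

## 3. The correction factor

Let $\Gamma_{p^\infty}/\Gamma$ be the $p$-primary part of the torsion group $\Gamma_\infty/\Gamma$, and let $A_p$ be the group of automorphisms of $\Gamma_{p^\infty}$ that fix its rational elements. Every $x\in\Gamma_\infty$ is a finite product of elements $x_p\in\Gamma_{p^\infty}$, which are unique modulo $\Gamma$. They can be chosen among the powers of $x$, so they are rational if $x$ is. A family $(\alpha_p)_p\in\prod_pA_p$ therefore defines an element $x\mapsto\prod_p\alpha_p(x_p)$ of $A$. This construction is inverse to restriction, so $A=\prod_pA_p$.

Each radical has finitely many possible images, so these groups are profinite for the topology of pointwise convergence. Their Haar probability measures satisfy $\nu=\prod_p\nu_p$.

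For $a\in\Gamma_0$, some odd power of $\sqrt a$ lies in $\Gamma_{2^\infty}$, so $\psi_a$ factors through $A_2$. By (b), the character $\kappa_a$ is a finite product of characters $\kappa_{a,p}$ that factor through $A_p\to\operatorname{Aut}(\mu_{p^\infty})=\mathbf Z_p^*$. Thus $\chi_a$ is the product of the continuous local characters
$$\chi_{a,2}=\psi_a\kappa_{a,2},\qquad\chi_{a,p}=\kappa_{a,p}\quad(p\text{ odd}),\tag{3.1}$$
almost all of which are trivial. By Theorem 2.4, the group $X=\operatorname{Hom}(A/G,\{\pm1\})$ consists of the $2^r$ characters $\chi_b$ with $b\in B$.

**3.2. Theorem** ([MS, Theorem 3.2]). *For every prime $p$, let $S_p\subset A_p$ be measurable with $\nu_p(S_p)>0$, and put $S=\prod_pS_p$. Then*
$$\frac{\nu(G\cap S)}{\nu(G)}=E\cdot\frac{\nu(S)}{\nu(A)},\qquad E=\sum_{\chi\in X}\prod_pE_{\chi,p},$$
*where for $\chi=\chi_b$ we put*
$$E_{\chi,p}=\frac1{\nu_p(S_p)}\int_{S_p}\chi_{b,p}\,d\nu_p.$$

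**Proof.** By Theorem 2.4, the function $\sum_{b\in B}\chi_b$ equals $2^r=1/\nu(G)$ on $G$ and vanishes elsewhere. Integrating it over $S$ and applying Fubini's theorem gives
$$\frac{\nu(G\cap S)}{\nu(G)}=\sum_{b\in B}\prod_p\int_{S_p}\chi_{b,p}\,d\nu_p=\sum_{\chi\in X}\prod_pE_{\chi,p}\,\nu_p(S_p).$$
Almost all $E_{\chi,p}$ equal $1$, and $\prod_p\nu_p(S_p)=\nu(S)/\nu(A)$. $\square$

This completes the proof of the main theorem.

## 4. Generating subgroups and simultaneous primitive roots

The classical problems impose conditions in the fields $M_p=\mathbf Q(\Gamma^{1/p})$, where $\Gamma^{1/p}=\{x\in\mathbf C^*:x^p\in\Gamma\}$. Let $A(p)$ be the group of automorphisms of $\Gamma^{1/p}$ that fix its rational elements, and let $\overline\Gamma_p$ be the image of $\Gamma$ in $\mathbf Q^*/\mathbf Q^{*p}$.

An element $x\in\Gamma^{1/p}$ with $t(x)\ne0$ lies in $\mathbf Q^*\mu_p$. This is clear for $p=2$. For odd $p$, both $|x|^p$ and, by Lemma 2.2, $|x|^2$ are rational, so $|x|$ is rational and $x/|x|\in\pm\mu_p$. Every element of $A(p)$ permutes $\Gamma^{1/p}\cap\mathbf Q^*\mu_p$ and sends its members to conjugates, so it preserves $t$. Lemma 2.1 yields
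$$A(p)=\operatorname{Gal}(M_p/\mathbf Q).$$
Giving $\alpha\in A(p)$ amounts to choosing an automorphism of $\mu_p$ and a character $a\mapsto\alpha(a^{1/p})/a^{1/p}$ of $\overline\Gamma_p$, where we take real roots for odd $p$. So $[M_p:\mathbf Q]=(p-1)\cdot\#\overline\Gamma_p$, and $A(2)$ is the character group of $\overline\Gamma_2$.

For every $p$, choose a proper subset $C_p\subset A(p)$ consisting of $k_p$ elements, all of which act trivially on $\mu_p$. Let $S_p\subset A_p$ be the inverse image of the complement of $C_p$. The restriction map $A_p\to A(p)$ is surjective, because $G\to\operatorname{Gal}(M_p/\mathbf Q)$ is. Hence
$$\nu(S)=\prod_p\Bigl(1-\frac{k_p}{[M_p:\mathbf Q]}\Bigr).\tag{4.1}$$
For $a\in\overline\Gamma_2$, let $\omega(a)$ be the mean of $w(a)$ over the characters $w\in A(2)\setminus C_2$.

**4.2. Theorem.** *For this set $S$, the correction factor in Theorem 3.2 is*
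$$E=\sum_{\substack{a\in\overline\Gamma_2\\ d(a)\equiv1\bmod4}}\omega(a)\prod_{p\mid d(a)}\frac{-k_p}{[M_p:\mathbf Q]-k_p}.$$

**Proof.** Orthogonality on $\overline\Gamma_2$ gives
$$\frac{\mathbf 1_{S_2}}{\nu_2(S_2)}=\sum_{a\in\overline\Gamma_2}\omega(a)\psi_a.$$
So $E_{\chi_b,2}$ is the sum of $\omega(a)$ over those $a$ for which $\psi_a=\chi_{b,2}$. Evaluating this equality at the automorphisms $\tau_\ell$ from 2.5 forces $b=|a|$ in $B$. For that $b$ we have $\chi_b=\chi_a$, because $\alpha$ and $\sigma_\alpha$ always agree on $\sqrt{-1}$. By 3.1, the equality then holds exactly when $\kappa_{a,2}=1$, that is, when $d(a)\equiv1\bmod4$. Consequently
$$E=\sum_{\substack{a\in\overline\Gamma_2\\ d(a)\equiv1\bmod4}}\omega(a)\prod_{p\text{ odd}}E_{\chi_a,p}.$$
An odd prime $p\nmid d(a)$ contributes the factor $1$. For $p\mid d(a)$, the Legendre symbol $\chi_{a,p}$ has integral $0$ over $A_p$ and equals $1$ outside $S_p$. Its integral over $S_p$ is therefore $-k_p/[M_p:\mathbf Q]$. Division by $\nu_p(S_p)$ gives the stated factor. $\square$

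For the primes $q$ such that $\Gamma$ generates $\mathbf F_q^*$, one takes $C_p=\{1\}$ for all $p$. If $\Gamma$ consists of squares, then $S_2$ is empty. Otherwise $\omega(a)$ is a mean over all non-trivial characters, so it equals $-1/([M_2:\mathbf Q]-1)$ for $a\ne1$. We obtain 4.1 with $k_p=1$, and
$$E=1+\sum_{\substack{a\in\overline\Gamma_2\setminus\{1\}\\ d(a)\equiv1\bmod4}}\ \prod_{p\mid2d(a)}\frac{-1}{[M_p:\mathbf Q]-1}.$$
This is the formula of Cangelmi and Pappalardi [CP], in the form of [MS, Theorem 4.6].

For the primes modulo which $a_1,\dots,a_n\in\mathbf Q^*\setminus\{\pm1\}$ are all primitive roots, one takes $\Gamma=\langle a_1,\dots,a_n\rangle$. Now $C_p$ consists of the automorphisms that are trivial on the splitting field of at least one polynomial $X^p-a_i$. If the product of some odd number of the $a_i$ is a square, then $S_2$ is empty. Otherwise $A(2)\setminus C_2$ consists of the single character $w$ with $w(a_i)=-1$ for all $i$. Theorem 4.2 with $\omega=w$ is then the formula of Matthews [MA], in the form of [MS, Theorem 5.6].

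## References

[BE] A. S. Besicovitch, *On the linear independence of fractional powers of integers*, J. London Math. Soc. **15** (1940), 3–6.

[BO] I. Boreico, *Linear independence of radicals*, Harvard College Math. Review **2** (2008), 87–92.

[CP] L. Cangelmi and F. Pappalardi, *On the $r$-rank Artin conjecture, II*, J. Number Theory **75** (1999), 120–132.

[CPPP] C. W. Chan, A. Pajaziti, F. Perissinotto and A. Perucca, *The entanglement of radicals*, arXiv:2508.19211.

[HO] C. Hooley, *On Artin's conjecture*, J. Reine Angew. Math. **225** (1967), 209–220.

[LE] H. W. Lenstra, Jr., *Entangled radicals*, AMS Colloquium Lectures, San Antonio, 2006.

[LMS] H. W. Lenstra, Jr., P. Moree and P. Stevenhagen, *Character sums for primitive root densities*, Math. Proc. Cambridge Philos. Soc. **157** (2014), 489–511; arXiv:1112.4816.

[MA] K. R. Matthews, *A generalisation of Artin's conjecture for primitive roots*, Acta Arith. **29** (1976), 113–146.

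[MS] P. Moree and P. Stevenhagen, *Computing higher rank primitive root densities*, Acta Arith. **163** (2014), 15–32; arXiv:1203.4313.

[PA] W. J. Palenstijn, *Radicals in arithmetic*, PhD thesis, Universiteit Leiden, 2014.

[PE] A. Perucca, *Linear relations among radicals*, arXiv:2511.02498.

[SC] A. Schinzel, *Abelian binomials, power residues and exponential congruences*, Acta Arith. **32** (1977), 245–274.

[WA] L. C. Washington, *Introduction to cyclotomic fields*, 2nd ed., Graduate Texts in Mathematics 83, Springer, 1997.
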